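# Kondo temperature of an impurity on an interacting host site, to all orders in the interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an $N$-fold degenerate Anderson impurity that hybridizes, with amplitude $V$, with a conduction site carrying a Hubbard interaction $U$. For every $N\ge2$ we prove that, as $V\to0$, the Curie law fails at a temperature equal to $(\kappa V^2)^{1/N}\exp[-1/(N\kappa V^2)]$ up to a bounded factor. A Ward identity gives $\kappa$ exactly, as the field derivative of an electron-addition function of the host alone. The result holds in a finite interval around $U=0$, where $\kappa$ is analytic. It also holds for all $0\le U\le\infty$ if the host site is weakly hybridized and nearly empty. At first order in $U$ it confirms the spin term found by Schork in a $1/N$ expansion and corrects his charge term. Below half filling the repulsion can lower the Kondo temperature.

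## I. Introduction

The heavy-fermion behavior of Nd$_{2-x}$Ce$_x$CuO$_4$ [1] raised the question of how the Kondo scale changes when the screening electrons interact with each other [2]. That scale depends exponentially on an effective exchange coupling, so the main task is to determine this coupling. We do so here without truncating in the interaction or in the inverse degeneracy.

*Model and parameter ranges.* With energies measured from the Fermi level, $H=H_c+H_f+H_{cf}$ and $H_c=H_t+H_U$, where

$$
H_U=\frac U2\sum_{\sigma\ne\sigma'}(n_\sigma-\bar n)(n_{\sigma'}-\bar n),\quad
H_f=\Delta|0\rangle\langle0|,\quad
H_{cf}=V\sum_\sigma(f^\dagger_\sigma c_\sigma+{\rm h.c.}).\tag{1.1}
$$

Here $\sigma=1,\dots,N$, $f_\sigma^\dagger=|\sigma\rangle\langle0|$, and $\Delta=-\epsilon_f>0$. The operator $c_\sigma$ belongs to the conduction site next to the impurity, and $n_\sigma=c^\dagger_\sigma c_\sigma$. The quadratic Hamiltonian $H_t$ is the same for all $\sigma$. We treat two ranges.

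(i) *Weak interaction.* Let $\nu$ be the spectral measure of $c_\sigma$ in $H_t$. We take $\bar n=\nu(-\infty,0)$ and $|U|<U_0$.

(ii) *Arbitrary repulsion.* Let $H_t=H_b+E\sum n_\sigma+\lambda\sum(c^\dagger_\sigma a_\sigma+{\rm h.c.})$, and let $\nu$ be the spectral measure of the orbital $a_\sigma$ in the free bath $H_b$. We take $E>0$, $\bar n=0$, $0<\lambda<\lambda_0$, and $0\le U\le\infty$.

In both ranges we assume only that $\nu$ has a twice continuously differentiable density near zero, with value $\rho>0$ at zero. The positive numbers $U_0$ and $\lambda_0$ depend on $N,\nu,\Delta,E$, but not on $V$ or on the temperature.

*Earlier calculations.* Schork [3] expanded the singlet binding energy to first order in $U$ and $1/N$. He evaluated the diagrams for the local interaction (1.1) and a flat band with $\rho\Delta\gg1$. In our unscaled couplings his result is

$$
\delta\ln T_K=\frac{U}{NV^2}\Big[\Delta\,\varphi_1-\frac{(1-\bar n)^2}{\rho}\Big],\qquad
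\varphi_1=-2\bar n\ln\bar n-2(1-\bar n)\ln(1-\bar n).\tag{1.2}
$$

An enhancement at first order was also found by mean-field decoupling [4] and in the non-crossing approximation [5]. Davidovich and Zevin [6] reduced the Hubbard lattice in infinite dimensions to a model of the form (1.1). Their variational solution lost the exponential scale at intermediate $U$, whereas the numerical renormalization group retains it throughout the metallic phase [7]. Related numerical and scaling results exist for side-coupled quantum dots [8,9]. These treatments are of low order, approximate, or numerical.

*An exact exponent.* At finite $N$ we follow Wilson [10] and read off $T_K$ from the susceptibility. Let $q$ be a real diagonal matrix with ${\rm tr}\,q=0$ and ${\rm tr}\,q^2=1$. Let $Q$ count all electrons of flavor $\sigma$ with weight $q_\sigma$. In the thermodynamic limit put

$$
Z(\theta)=\frac{{\rm Tr}\,e^{-\beta H+\theta Q}}{{\rm Tr}_c\,e^{-\beta H_c+\theta Q}},\qquad
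\eta(T)=1-N\,\partial_\theta^2\ln Z\big|_{\theta=0}.\tag{1.3}
$$

Thus $\eta$ is the relative deviation of the impurity susceptibility from the Curie law. Fix a unit of energy and a small $\eta_0>0$, and define $T_K=\sup\{T\le|V|:\eta(T)\ge\eta_0\}$. The restriction $T\le|V|$ only excludes thermal charge fluctuations.

For the host alone, in the state proportional to $e^{-\beta(H_c-bQ)}$, define

$$
M_\sigma(b,T)=\int_0^\beta dt\,e^{-\Delta t}\,\big\langle e^{tH_c}c_\sigma e^{-tH_c}c^\dagger_\sigma\big\rangle .\tag{1.4}
$$

**Theorem.** *In ranges (i) and (ii) there is a number $\kappa>0$ such that*

$$
\lim_{T\to0}\partial_bM_\sigma\big|_{b=0}=-\kappa\,q_\sigma .\tag{1.5}
$$

*It is analytic in $U$ in range (i) and in $\lambda^2$ in range (ii). For every sufficiently small $\eta_0$, as $V\to0$,*

$$
\ln T_K=-\frac1{N\kappa V^2}+\frac1N\ln(\kappa V^2)+O(1).\tag{1.6}
$$

*Moreover, uniformly for $T_K\le T\le V^{16}$,*

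$$
2/\eta(T)-\ln\eta(T)=N\ln(T/T_K)+O(1).\tag{1.7}
$$

For $U=0$, Eqs. (1.6) and (1.7) are the familiar scaling laws [10,11]. Our contribution is their proof for an interacting host, together with Eq. (1.5). The relevance of the host's spin vertex was recognized in Refs. [4,12], and Eq. (1.5) is of the same kind as the Fermi-liquid Ward identities of Ref. [13].

Section II turns the perturbation series into a convergent scaling transformation, and Sec. III follows its flow. The theorem is proved in Sec. IV, except for the positivity of $\kappa$, which follows from the evaluation in Sec. V.

## II. Regrouped perturbation theory

We merge vertices that are close in imaginary time, as Anderson, Yuval, and Hamann did [14], but we keep every term generated. Gram bounds, normal ordering, and localization are borrowed from constructive field theory [15]. A hierarchical Kondo model was treated rigorously in Ref. [16]. Below, the constants in $\lesssim$ and $O(\cdot)$ do not depend on $V$, $T$, or the scale index.

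*Reference system.* Write $H=H_{\rm ref}+H_{\rm at}+W$.

- In range (i), put $a_\sigma=c_\sigma$, $H_{\rm ref}=H_t+v\sum a^\dagger_\sigma a_\sigma$, $H_{\rm at}=H_f$, and $w=U$.
- In range (ii), put $H_{\rm ref}=H_b+v\sum a^\dagger_\sigma a_\sigma$, $H_{\rm at}=H_f+E\sum n_\sigma+H_U$, and $w=\lambda^2$.

The potential $v$ is subtracted again in $W$ and will be fixed in Sec. III. We allow $v$, $w$, and $\varepsilon=V^2$ to be small complex numbers, and $\theta$ to be complex with $|\theta|\le1$.

The matrix $H_{\rm at}$ has an $N$-fold ground state of energy zero, with projector $P$. Its gap is at least $\Delta_0=\Delta$ in range (i) and $\Delta_0=\min(\Delta,E)$ in range (ii). Our bounds use only this gap, so in range (ii) they are uniform in $U$. Writing the Fock space as an ordinary tensor product makes $W$ a polynomial in $a,a^\dagger$ with matrix coefficients.

Let $G(z)=\int d\nu(\epsilon)/(z-\epsilon)$ and $G_v=G/(1-vG)$. In the sectors $|{\rm Im}\,z|\ge|{\rm Re}\,z|$, the function $G_v$ is bounded, is $O(1/|z|)$, and equals $G_v(\pm i0)+O(|z|)$. Define $\rho_v=\rho+O(v)$ by $G_v(i0)-G_v(-i0)=-2\pi i\rho_v$. For $0<t<\beta$ the time-ordered propagator is

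$$
C^\beta_\sigma(t)=\int\frac{dz}{2\pi i}\,\frac{G_v(z)e^{-zt}}{1+e^{\theta q_\sigma-\beta z}},\qquad
C_\sigma^\beta(t-\beta)=-e^{\theta q_\sigma}C_\sigma^\beta(t).\tag{2.1}
$$

The contour consists of the four rays $|{\rm Im}\,z|=|{\rm Re}\,z|$ and encloses the real axis.

Let $C$ be the propagator at $T=0$. For all $|t|<\beta$, the difference $\delta C=C^\beta-C$ is the same integral with $1_{{\rm Re}\,z>0}$ subtracted from the Fermi factor. Estimating on the rays gives, for each fixed $n$,

$$
\begin{gathered}
|\partial^n(C(t)-\rho_v/t)|\lesssim|t|^{-2-n},\qquad
|\partial^n\delta C(t)|\lesssim(\beta-|t|)^{-1-n},\\
\delta C_\sigma(0)=-\rho_v\theta q_\sigma/\beta+O(\beta^{-2}).
\end{gathered}\tag{2.2}
$$

*Strings.* A string $F$ describes a stretch of the impurity line. It is a measure in the length $\ell\ge0$. Its values are series, with matrix coefficients, in Grassmann fields $\psi_\sigma(t),\bar\psi_\sigma(t)$ and their first derivatives, where $0\le t\le\ell$. Monomials are understood as normal ordered with respect to $C$.

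The part of degree $n$ is an antisymmetrized matrix-valued measure $F_n$ in $\ell$, the $n$ times, and the discrete labels. We put

$$
\|F\|_{h,\alpha}=\sum_nh^n\int e^{\alpha\ell}\,|dF_n| .
$$

The product $FF'$ places $F$ directly after $F'$, adds the lengths, and multiplies the matrices. It includes all contractions $\langle\psi_\sigma(t)\bar\psi_{\sigma'}(t')\rangle=\delta_{\sigma\sigma'}C(t-t')$ between the two factors. By Wick's theorem it is associative.

Scalar strings have no fields and are proportional to the unit matrix. They multiply by convolution. Examples are the point mass $\delta_\ell$ and the string $\Theta$ of constant density one. We write $[\,\cdot\,]_\ell$ for a polynomial that is assigned the length $\ell$. All our strings are invariant under simultaneous U($N$) rotations of fields and matrices.

If $F$ has a density $F(\ell)$, we close it to a ring by

$$
\tau(F)=\beta\,{\rm tr}\big[D\times\big(F(\beta)\text{ with all fields contracted by }\delta C\big)\big].
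$$

Here $D$ is $e^{\theta Q}$ on the atom, which reduces to $e^{\theta q}$ on the multiplet.

We have $\tau(FF')=\tau(F'F)$. Indeed, contractions between the factors add up to $C^\beta$. By Eq. (2.1), moving one factor around the ring multiplies its fields by $-e^{\pm\theta q_\sigma}$. The signs cancel the Grassmann reordering, and invariance turns the remaining factors into conjugation by $D$. Hence

$$
\tau\ln[(1-F)(1-F')]=\tau\ln(1-F)+\tau\ln(1-F').\tag{2.3}
$$

We use this for locally bounded densities. Given the bounds below, the series converge absolutely, since $n$ lengths adding up to $\beta$ span a volume $\beta^{n-1}/(n-1)!$.

*Bounds on contractions.* Let $\mathsf E_f$ sum all partial contractions of a polynomial with a kernel $f$. Suppose that all $n\times n$ minors of $f$ are bounded by $\gamma^{2n}$. For each choice of contracted fields the pairings sum to a determinant, so

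$$
\|\mathsf E_fF\|_{h,\alpha}\le\|F\|_{h+\gamma,\alpha}.\tag{2.4}
$$

For $f$ in the Sobolev space $H^3(\mathbb R)$, Gram's inequality provides such a bound, derivative fields included, with $\gamma^2\lesssim\int(1+\omega^2)|\hat f|\,d\omega\lesssim\|f\|_{H^3}$.

Put $L=16$, $\ell_j=8L^j/\Delta_0$, and $\beta_j=\beta/\ell_j$. At scale $j$ we use the time unit $\ell_j$ and normalize the fields so that the propagator is $C_j(t)=\ell_jC(\ell_jt)/\rho_v$. Call a string *padded* if $\ell\ge1$ and its fields lie in $[0,\ell-1]$.

Products of padded strings involve $C_j$ only at $|t|\ge1$. We may therefore replace $C_j$ by a function $f_j$ that is smoothly cut off inside $|t|<1$. By Eq. (2.2), $f_j$ converges in $H^3$ at rate $L^{-j}$ to the cut-off version of $1/t$. Similarly, $\tau$ involves $\delta C$ only at $|t|\le\beta_j-1$, where it has an extension with bounded $H^3$ norm.

The product $F_1\cdots F_n$ equals $\mathsf E_{f_j}$ applied to the plain Grassmann product of the $\mathsf E_{-f_j}F_i$. So there is one $\gamma$ such that, for padded strings at every scale,

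$$
\|F_1\cdots F_n\|_{2\gamma,\alpha}\le\prod_i\|F_i\|_{4\gamma,\alpha},\qquad
|\tau(F)|\lesssim\beta_j\|F(\beta_j)\|_\gamma .\tag{2.5}
$$

The first bound also holds with $\sup_\ell e^{\alpha\ell}\|F(\ell)\|_h$ used for the product and for one factor. We abbreviate $\|\cdot\|=\|\cdot\|_{4\gamma,1}$.

*The scaling step.* Let $K$ be a small padded string on the multiplet, without a field-independent term. Its partition function is

$$
\mathcal Z_j(K)={\rm tr}\,D-\tau\ln(1-\Theta K).
$$

Take the quadratic terms of $K$ that have no derivative, move both fields to $t=0$, and call the result $K^{(1)}$. Write the remainder $K^{(2)}$ with the help of $\psi(t)-\psi(0)=\int_0^t\psi'$. This identity affects no contraction. Every monomial of $K^{(2)}$ then has a derivative or at least four fields.

Let ${\rm Loc}\,K$ be $K^{(1)}$ with all lengths replaced by one. By invariance,

$$
{\rm Loc}\,K=-[\,g\,\mathcal O+u\,\bar\psi\psi\,]_1,\qquad\mathcal O=S^a\,\bar\psi t^a\psi .\tag{2.6}
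$$

The $t^a$ are traceless Hermitian generators with ${\rm tr}\,t^at^b=\delta^{ab}$, and the $S^a$ are the same matrices acting on the multiplet. Thus $g$ is the exchange coupling and $u$ the potential scattering.

Define

$$
A=\delta_{L-1}({\rm Loc}\,K+K^{(2)}),\qquad B=\Theta(K^{(1)}+K^{(2)}-A),\qquad K^\sharp=A(1-B)^{-1}.\tag{2.7}
$$

The strings $K^{(1)}+K^{(2)}$ and $A$ differ only in their lengths, so the density of $B$ decays. The $(4\gamma,\frac12)$ norms of $A$ and $B$, and the corresponding supremum for $B$, are $O(\|K\|)$. By construction,

$$
1-\Theta K=(1-\Theta K^\sharp)(1-B).
$$

Split $K^\sharp=k+K^\flat$, where $k$ has no fields. By Schur's lemma $k$ is scalar, and by Eq. (2.5) it is $O(\|K\|^2)$. Let $s$ be the small solution of $s=\int e^{-s\ell}k(d\ell)$, and put $k_1(t)=-\int_{\ell>t}e^{-s(\ell-t)}k(d\ell)$. A Laplace transform shows that $1-\Theta k=(1-k_1)(1-s\Theta)$. Therefore

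$$
1-\Theta K^\sharp=(1-k_1)(1-s\Theta)\big[1-(e^{s\ell}\Theta)(1-k_1)^{-1}K^\flat\big].
$$

Multiplication by $e^{-s\ell}$ respects products, and $-\tau\ln(1-s\Theta)=(e^{s\beta_j}-1)\,{\rm tr}\,D$. Equation (2.3) now gives the exact relations

$$
\begin{gathered}
\mathcal Z_j(K)=e^{s\beta_j}\mathcal Z_{j+1}(K')+\zeta_j,\\
K'=\mathcal R\big[e^{-s\ell}(1-k_1)^{-1}K^\flat\big],\qquad
\zeta_j=-\tau\ln(1-B)-\tau\ln(1-k_1).
\end{gathered}\tag{2.8}
$$

The rescaling $\mathcal R$ divides all times by $L$. It supplies a factor $L^{-1/2}$ per field, $L^{-1}$ per derivative, and an overall factor $L$. The string $K'$ is again padded and has no field-independent term.

The linear part of this map is ${\rm Loc}+\mathcal L$, where $\mathcal LK=\mathcal R\,\delta_{L-1}K^{(2)}$ and $\mathcal L\,{\rm Loc}={\rm Loc}\,\mathcal L=0$. Each monomial of $K^{(2)}$ gains at least $L^{-1}$. Introducing the derivative costs at most $2\ell$, and $\ell e^{(\ell+L-1)/L}\le e^{1+\ell}$. Hence $\|\mathcal L\|\le2e/L<\frac12$.

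The remaining terms are bounded by Eq. (2.5) and by $\|\mathcal RF\|\le L\|F\|_{\gamma,1/L}$. In a ball independent of $j$ we obtain

$$
K'={\rm Loc}\,K+\mathcal LK+\mathcal N_j(K),\quad
\|\mathcal N_j\|\lesssim\|K\|^2,\quad
\|\mathcal N_j-\mathcal N_\infty\|\lesssim L^{-j}\|K\|^2 .\tag{2.9}
$$

Here $\mathcal N_\infty$ uses the propagator $1/t$. The series converge uniformly, so $\mathcal N_j$ is analytic in $K$ and in $f_j\in H^3$. This gives the last bound and also analyticity in $v$.

The part of $B$ that comes from ${\rm Loc}\,K$ vanishes at lengths above $L$. With $y=K-{\rm Loc}\,K$ and $\beta_j>L$, Eq. (2.5) therefore yields

$$
|\zeta_j|\lesssim(\|y\|+\|K\|^2)\,\beta_je^{-\beta_j/4}.\tag{2.10}
$$

*The initial string.* The Dyson series reads

$$
\Xi\equiv\frac{{\rm Tr}\,e^{-\beta H+\theta Q}}{{\rm Tr}_{\rm ref}\,e^{-\beta H_{\rm ref}+\theta Q}}
={\rm tr}(De^{-\beta H_{\rm at}})-\tau\ln(1+\mathcal GW).
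$$

Here $\mathcal G$ has density $e^{-\ell H_{\rm at}}$, and $W$ has length zero. In the unit $\ell_0$ we split $\mathcal G=\Theta\delta_1P+R$, with $|R(\ell)|\lesssim e^{-8\ell}$. Factoring out $1+RW$ as above leaves

$$
K^\sharp=-\delta_1PW(1+RW)^{-1}P.\tag{2.11}
$$

The vertices $W$ are not padded, so we need minor bounds for $C$ and $C^\beta$ themselves, without derivatives. At $v=\theta=0$ a minor is the expectation of a time-ordered product of operators of norm one. By Hölder's inequality it is at most one; compare Ref. [17].

In general, $e^{\theta q_\sigma t/\beta}C^\beta_\sigma(t)$ differs from this case by a Fourier series with coefficients $T[G(i\omega)-G_v(i\omega+\theta q_\sigma T)]$. These are absolutely summable, uniformly for $T\le1$, so Gram's inequality applies to the difference. The same holds for $C$. As $\mathsf E_{f+f'}=\mathsf E_f\mathsf E_{f'}$, Eq. (2.4) applies to both propagators.

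Since $W$ is a small polynomial, Eq. (2.11) converges in $\|\cdot\|_{4\gamma,4}$. Removing its scalar part as before, without rescaling, gives

$$
\Xi=e^{s\beta_0}\mathcal Z_0(K_0)+O(e^{-\beta_0}).\tag{2.12}
$$

The string $K_0$ is even in $V$ and $\lambda$, because their signs can be absorbed in $f$ and $a$. It is therefore analytic in $(v,w,\varepsilon)$. It vanishes at the origin, where $\partial u_0/\partial v=-\rho$.

## III. Flow of the exchange coupling

*Coefficients to third order.* We first study the map with $j=\infty$. Since $t^a\otimes t^a$ is the permutation minus $1/N$,

$$
S^aS^a=c_2\equiv N-1/N,\qquad S^aS^bS^a=-S^b/N,\qquad S^aS^b\otimes[t^a,t^b]=-N\,S^a\otimes t^a .
$$

Two vertices $\mathcal O$ at distance $p$ thus have the field-independent part $c_2/p^2$ and the local part $-N\mathcal O/p$. Let $\Pi(p)$ be their product with the field-independent part removed. If either vertex is replaced by $\bar\psi\psi$, the commutator vanishes and there is no local part. Integration over $1\le p<L$ gives, at second order, $u'=u$ and $g'=g+\xi g^2$, where $\xi=N\ln L$.

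Next take three vertices with indices $a,b,c$ at times $p+x,\,x,\,0$. The six open lines through all three sum to

$$
\frac{[t^a,[t^b,t^c]]}{x(p+x)}+\frac{[[t^a,t^b],t^c]}{p(p+x)} .
$$

Adding the three terms in which two vertices form a closed loop gives the local part $I\,\mathcal O$, with

$$
I(p,x)=\frac{N^2}{px}+\frac{c_2}{p^2}+\frac{c_2}{x^2}-\frac1{N(p+x)^2}.
$$

We must also include the nonlocal terms generated at earlier steps. For a local string $z$, let $Y(z)=(1-\mathcal L)^{-1}(1-{\rm Loc})\mathcal N^{(2)}_\infty(z)$, where $\mathcal N^{(2)}_\infty$ is the quadratic part of $\mathcal N_\infty$. For $u=0$, summing the geometric series gives

$$
\frac{Y}{g^2}=\int_0^1dx\,\Big[\Pi(x)+\frac Nx\mathcal O\Big]_{1+x}
+\int_{1/L}^1dx\,\frac Nx\big([\mathcal O]_1-[\mathcal O]_{1+x}\big).
$$

For $K=z+Y(z)$, the coefficient of $g^3$ in $g'$ has four contributions.

(a) The term $AB^2$ gives $\int_1^Ldp\int_1^Ldx\,I$.

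(b) The term $AB$, with $Y$ in $A$, gives $\int_1^Ldp\int_0^1dx\,[I-c_2/x^2-N^2/(px)]$.

(c) The term $AB$, with $Y$ in $B$, gives the same as (b), plus

$$
N^2\int_0^1\frac{dx}x\Big[\ln L-\ln\frac{L+x}{1+x}\Big]-N^2\int_{1/L}^1\frac{dx}x\ln(1+x)=0 .
$$

(d) The scalar $k=g^2c_2\int_1^Lp^{-2}\delta_{p+L}\,dp$ multiplies the linear term by $1-sL-\int\ell\,k(d\ell)$. This gives $-c_2[2(L-1)+\ln L]$.

The integral of $(p+x)^{-2}$ over $[0,L]^2\setminus[0,1]^2$ is $\ln L$. Hence (a)–(c) add up to $\xi^2+2c_2(L-1)-N^{-1}\ln L$, and the total is $\xi^2-\xi$. Thus

$$
\begin{gathered}
g'=g+\xi g^2+(\xi^2-\xi)g^3+O(|u|\|z\|^2+\|z\|^4),\\
u'=u+O(\|z\|^3),\qquad y'=Y(z')+O(\|z\|^3).
\end{gathered}\tag{3.1}
$$

This agrees with the known two-loop equation $dg/d\ln\ell=Ng^2-Ng^3$ [11].

*The host alone.* At $\varepsilon=0$ all strings are proportional to the unit matrix, so $g_j=0$. We seek a trajectory that tends to zero by solving

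$$
u_j=-\sum_{i\ge j}\mathcal N_i^u(K_i),\qquad
y_j=\mathcal L^jy_0+\sum_{i<j}\mathcal L^{j-1-i}\mathcal N_i^y(K_i).
$$

The superscripts denote components. By Eq. (2.9), the right-hand sides define a contraction on a small ball in the norm $\sup_j2^j\|K_j\|$. Its fixed point has $u_0=u_*(y_0,v)$, where $u_*$ is analytic and $O(\|y_0\|^2)$.

Since $\partial u_0/\partial v=-\rho\ne0$, the implicit function theorem solves $u_0(v,w)=u_*(y_0(v,w),v)$. The solution $v(w)=O(w)$ is analytic, and it is real for real $w$. We fix this value of $v$ from now on. The host trajectory then satisfies

$$
\|K^{\rm h}_j\|\lesssim|w|\,2^{-j}.\tag{3.2}
$$

*Early steps with the impurity.* Put $X_j=K_j-K^{\rm h}_j$. Equations (2.9) and (3.2) give

$$
X_{j+1}=({\rm Loc}+\mathcal L)X_j+\mathcal N_\infty(X_j)+e_j(X_j),\tag{3.3}
$$

where $e_j$ is analytic and $\|e_j(X)\|\lesssim2^{-j}\|X\|$.

In each step the norm $\|{\rm Loc}\,X\|+\|X-{\rm Loc}\,X\|$ grows by at most a factor $1+O(2^{-j}+\|X_j\|)$. For complex $\varepsilon$ with $(j+1)|\varepsilon|$ below a small constant, induction therefore gives

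$$
\|X_j\|\lesssim|\varepsilon|,\qquad\|y_j\|+\|K_j\|^2\lesssim2^{-j}+|\varepsilon|^2.\tag{3.4}
$$

Cauchy's estimate yields $X_j=\varepsilon X_j^{(1)}+\varepsilon^2X_j^{(2)}+O((j+1)^2|\varepsilon|^3)$, with $\|X^{(2)}_j\|\lesssim j+1$.

By Eq. (3.3), $X_j^{(1)}$ converges at rate $2^{-j}$ to a local string. We *define* $\kappa$ as the $g$ component of this limit. The convergence is uniform in $w$, so $\kappa$ is analytic in $w$. The $g$ component of $X_j^{(2)}$ increases by $\xi\kappa^2+O((j+1)2^{-j})$ per step. Consequently

$$
g_j=\kappa\varepsilon+\xi j\kappa^2\varepsilon^2+O(2^{-j}|\varepsilon|+|\varepsilon|^2+j^2|\varepsilon|^3).\tag{3.5}
$$

*Late steps.* Now let $w$ be real, $\varepsilon>0$, and $\kappa>0$. Choose $j_0$ so that $2^{-j_0}$ is comparable to $\varepsilon^2$. Equation (3.5) gives

$$
1/g_{j_0}-\ln g_{j_0}=1/(\kappa\varepsilon)-\ln(\kappa\varepsilon)-\xi j_0+O(1).
$$

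Also, $|u_{j_0}|\le\mu g_{j_0}$ for a constant $\mu$, and $\|y_{j_0}\|\lesssim g_{j_0}^2$.

We continue as long as $|u_j|\le(\mu+1)g_j$ and $g_j\le g_*$, where $g_*$ is a small constant. Induction in Eq. (2.9) gives $\|y_j\|\lesssim g_j^2$ and $g_{j+1}-g_j\ge\xi g_j^2/2$. Hence $\sum_{j_0\le i<j}g_i^2\lesssim g_j$ and $\sum_{j_0\le i<j}g_i^3\lesssim g_j^2$.

It follows that $|u_j-u_{j_0}|\lesssim g_j^2$. For small $g_*$, the condition on $u_j$ therefore cannot fail before $g_j$ exceeds $g_*$. This takes $O(1/\varepsilon)$ steps.

The difference $d_j=y_j-Y({\rm Loc}\,K_j)$ obeys $d_{j+1}=\mathcal Ld_j+O(g_j^3)$, so $\|d_j\|\lesssim\varepsilon^2+g_j^3$. Its effect on $g_{j+1}$ is $O(g_j\|d_j\|)$. Inserting these bounds in Eq. (3.1), we obtain

$$
g_{j+1}=g_j+\xi g_j^2+(\xi^2-\xi)g_j^3+O\big(g_j^2(\varepsilon+g_j^2)\big).
$$

Thus $1/g_j-\ln g_j$ changes by $-\xi+O(\varepsilon+g_j^2)$ per step. The errors have a bounded sum, and

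$$
\frac1{g_j}-\ln g_j=\frac1{\kappa\varepsilon}-\ln(\kappa\varepsilon)-N\ln\ell_j+O(1).\tag{3.6}
$$

## IV. Determining the Kondo temperature

*Susceptibility.* Stop the iteration at the scale $m$ for which $L\le\beta_m<L^2$. Then $2^{-m}$ is comparable to $T^{1/4}$. By Eq. (2.2), in the units of this scale, $\bar\psi_\sigma\psi_\sigma$ contracts to $\theta q_\sigma/\beta_m+O(L^{-m})$. The term with $u_m$ drops out because ${\rm tr}\,q=0$. Therefore

$$
\mathcal Z_m={\rm tr}\,D-g_m\theta\,{\rm tr}(qD)+O(L^{-m}+\|y_m\|+\|K_m\|^2).
$$

Let $\Omega$ be the product of all factors $e^{s\beta_j}$ in Eqs. (2.8) and (2.12). It does not depend on $\theta$. Each $s$ is small and $\sum_{i\ge j}\beta_i\le2\beta_j$, so these factors do not spoil the decay in Eq. (2.10). We find

$$
\begin{gathered}
\Xi=\Omega\,[\,{\rm tr}\,D-g_m\theta\,{\rm tr}(qD)+\mathcal E\,],\\
|\mathcal E|\lesssim L^{-m}+\sum_{j\le m}(\|y_j\|+\|K_j\|^2)e^{-\beta_j/8}.
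\end{gathered}\tag{4.1}
$$

The ratio of $\Xi$ to its value at $V=0$ equals $Z/({\rm tr}\,D+e^{-\beta\Delta})$. Equation (4.1) holds on the disk $|\theta|\le1$, where ${\rm tr}\,D$ stays away from zero. We may therefore differentiate its logarithm by Cauchy's formula. With the bounds of Sec. III,

$$
\eta(T)=2g_m+O(g_m^2+\varepsilon^2+T^{1/4}).\tag{4.2}
$$

Take $j_0$ to be the value of $m$ at $T=V^{16}$. For $V^{16}\le T\le|V|$, Eqs. (3.4) and (4.2) show that $\eta\to0$ uniformly as $V\to0$. For lower $T$ we have $\eta=2g_m[1+O(g_m)]$ as long as $g_m\le g_*$.

Let $\eta_0$ be small compared with $g_*$. Then $\eta<\eta_0$ while $g_m<\eta_0/3$, and $\eta>\eta_0$ at the first scale with $g_m\ge\eta_0$. These two scales are a bounded number of steps apart, and $T_K$ lies between them. There the left side of Eq. (3.6) is $O(1)$, which proves Eq. (1.6). Substituting $2/\eta=1/g_m+O(1)$ in Eq. (3.6) proves Eq. (1.7).

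*Ward identity.* It remains to identify the number $\kappa$ of Sec. III. Delete all impurity states except $|0\rangle$ and one state $|\sigma\rangle$. For this truncated model, second-order perturbation theory in $V$ gives

$$
Z^\sigma=e^{\theta q_\sigma}\big[1+\varepsilon\beta M_\sigma(\theta T,T)\big]+e^{-\beta\Delta}+O(\varepsilon^2)\tag{4.3}
$$

at fixed $T$.

The truncated model is invariant under diagonal unitaries, which is all that the cyclicity of $\tau$ requires. To first order in $\varepsilon$, its strings are the $\sigma\sigma$ entries of those of the full model. This is because off-diagonal entries are $O(\varepsilon)$ and affect a diagonal entry only at order $\varepsilon^2$.

The regroupings of Sec. II therefore apply to it, to this order, with the same scalars $k$. They give Eq. (4.1) with each trace over the multiplet replaced by its $\sigma\sigma$ entry:

$$
\partial_\varepsilon\ln Z^\sigma\big|_0=\partial_\varepsilon\ln\big(\Omega\,[1-g_m\theta q_\sigma+\mathcal E^\sigma]\big)\big|_0 .
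$$

Here $\mathcal E^\sigma$ is analytic in $\varepsilon$ and obeys the bound in Eq. (4.1), since that bound holds entry by entry.

On the disk $|\varepsilon|\le2^{-m/2}$, Eqs. (3.4) and (3.5) show that the square bracket equals $1-\kappa\varepsilon\theta q_\sigma+O(m2^{-m})$. Cauchy's estimate and Eq. (4.3) give

$$
\beta M_\sigma(\theta T,T)=\partial_\varepsilon\ln\Omega\big|_0-\kappa\theta q_\sigma+O(m2^{-m/2}).
$$

The first term is independent of $\theta$. Differentiating at $\theta=0$ proves Eq. (1.5). The convergence is uniform for complex $w$, so the Taylor coefficients of $\kappa$ may be computed from Eq. (1.5) order by order. This argument did not use the sign of $\kappa$.

## V. Evaluating the exponent

*Weak interaction.* At $U=0$, Eq. (1.5) gives $\kappa=\rho/\Delta$. Hence $\kappa>0$ in range (i) if $U_0$ is small enough.

To first order, $H_U$ acts on flavor $\sigma$ as the static potential $v_\sigma=U\sum_{\sigma'\ne\sigma}(\langle n_{\sigma'}\rangle-\bar n)$. As $T\to0$ it vanishes at $b=0$, and $\partial_bv_\sigma\to-U\rho q_\sigma$. This potential changes the propagator by $-v_\sigma\int dt'\,C(t-t')C(t')$. Integrating separately over $t'\notin[0,t]$ and $t'\in[0,t]$, we obtain

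$$
\kappa=\frac\rho\Delta+U\rho\Bigg[2\iint_{\epsilon'<0<\epsilon}\frac{d\nu(\epsilon)\,d\nu(\epsilon')}{(\epsilon-\epsilon')(\epsilon+\Delta)}-\Big(\int_{\epsilon>0}\frac{d\nu(\epsilon)}{\epsilon+\Delta}\Big)^2\Bigg]+O(U^2).\tag{5.1}
$$

This holds for every $N$, band shape, and level position.

For a flat band put $d=\rho\Delta$. Symmetrization writes the square as twice the principal-value integral of $[(\epsilon'-\epsilon)(\epsilon+\Delta)]^{-1}$ over $\epsilon,\epsilon'>0$. The two terms then combine to

$$
\kappa=\frac\rho\Delta\big[1+\rho U\varphi+O(U^2)\big],\qquad
\varphi=2d\int_0^{1-\bar n}\frac{dx}{x+d}\,\ln\frac{\bar n+x}{1-\bar n-x}.\tag{5.2}
$$

For $\bar n\ge\frac12$ the logarithm is positive, so a weak repulsion raises $T_K$.

For $\bar n<\frac12$ the logarithm has the sign of $x-x_0$, where $x_0=\frac12-\bar n$. The derivative $\partial_d[(x_0+d)/(x+d)]$ has the same sign. Thus $(x_0+d)\varphi/d$ increases strictly with $d$, from $-\infty$ to $\varphi_1>0$. There is exactly one level position at which $\varphi$ changes sign. For shallower levels a weak repulsion lowers $T_K$.

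*Arbitrary repulsion.* In range (ii), $K_0$ vanishes at $\lambda=0$ for every $\varepsilon$. Hence $X^{(1)}_j=O(\lambda^2)$. Its local part changes by $O(\|K_j^{\rm h}\|\|X_j^{(1)}\|)$ per step, so $\kappa=\partial_\varepsilon g_0|_0+O(\lambda^4)$.

We read off $g_0$ from the terms of Eq. (2.11) that exchange two different flavors. At order $V^2\lambda^2$, one electron moves from the impurity through the host site into the bath, and another moves the opposite way. There are five allowed orderings of the four hops. They have equal signs, because bilinears of different flavors commute.

In one ordering the first electron leaves the host site before the second arrives. In the other four the site is doubly occupied in between. Their energy denominators give, uniformly in $0\le U\le\infty$,

$$
\begin{aligned}
\kappa&=\lambda^2\rho\Big[\frac1{\Delta(E+\Delta)^2}+\frac1{2E+\Delta+U}\Big(\frac1E+\frac1{E+\Delta}\Big)^2\Big]+O(\lambda^4)\\
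&=\frac{\lambda^2\rho}{E^2\Delta}\Big[1-\frac{\Delta(2E+\Delta)\,U}{(E+\Delta)^2(2E+\Delta+U)}\Big]+O(\lambda^4).
\end{aligned}\tag{5.3}
$$

This is positive for small $\lambda$, which completes the proof of the theorem. ∎

For any fixed $U>0$ and small $\lambda$, the ratio $T_K(U)/T_K(0)$ is therefore exponentially small in $1/V^2$. At $U=\infty$ the exponent of $T_K$ is larger in magnitude by the factor $(1+\Delta/E)^2+O(\lambda^2)$.

*Exchange model.* Suppose that the impurity is always occupied and $H_{cf}$ is replaced by $J\sum f^\dagger_\sigma f_{\sigma'}c^\dagger_{\sigma'}c_\sigma$, with $J>0$. In range (i) the proof applies with $\varepsilon=J$, and $M_\sigma$ in Eq. (4.3) becomes $-\langle n_\sigma\rangle$. Equation (1.6) then holds with $V^2$ replaced by $J$ and

$$
\kappa\,q_\sigma=\lim_{T\to0}\partial_b\langle n_\sigma\rangle\big|_{b=0}.\tag{5.4}
$$

The exponent is thus fixed exactly by the Knight shift of the host, that is, by its local response to a uniform field.

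For $N=2$ and a Lorentzian $\nu$ of half-width $\Gamma$ centered at zero, the host is the symmetric wide-band Anderson model. A uniform field then acts on $n_\sigma$ as a local one. Zlatić and Horvatić [18] expanded its Bethe-ansatz spin susceptibility in powers of $U$. Inserting their result in Eq. (5.4) gives every order explicitly:

$$
\kappa=\frac1{\pi\Gamma}\sum_{n\ge0}z_n\Big(\frac U{\pi\Gamma}\Big)^n,\qquad
z_0=z_1=1,\quad z_n=(2n-1)z_{n-1}-\frac{\pi^2}4z_{n-2}.
$$

*Comparison with earlier work.* For large $d$, Eq. (5.2) gives $\varphi=\varphi_1-\varphi_2/d+O(d^{-2})$, where

$$
\varphi_2=1-\bar n+\bar n^2\ln\bar n-(1-\bar n)^2\ln(1-\bar n).
$$

The first-order change of the exponent in Eq. (1.6) is therefore

$$
\frac U{NV^2}\Big[\Delta\,\varphi_1-\frac{\varphi_2}\rho+O\Big(\frac1{\rho^2\Delta}\Big)\Big].\tag{5.5}
$$

The first term agrees with Eq. (1.2), although Ref. [3] defines $T_K$ through ground-state energies. It is now established for every $N$.

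In the second term, $\varphi_2$ replaces $(1-\bar n)^2$. At half filling this is $\frac12$ instead of $\frac14$. The difference can be traced to the replacement of the empty-state propagator by a constant in diagram $A$ of Ref. [3], which omits a contribution as large as diagram $B$. Keeping its dependence $\propto1/(x+d)$ in both diagrams gives the two terms of Eq. (5.1).

For the exchange model with a half-filled flat band, Eq. (5.4) gives the relative enhancement $2\rho U\ln2$. The mean-field value of Ref. [4], as quoted in Ref. [3], is $\frac32\rho U\ln2$.

The weakening of exchange by double occupancy was discussed in Ref. [19], and fourth-order superexchange of the kind in Eq. (5.3) is known from double quantum dots [9]. What we add is the proof that it controls $T_K$, with an error in $\kappa$ that is uniform in $U$.

## VI. Conclusion

In the two ranges considered, the interacting host enters the singular dependence of $T_K$ on $V$ through one number. That number is the field derivative (1.5), which can be calculated without the impurity. It is not determined by the zero-field density of states, which is unchanged at first order in $U$. The repulsion can move $T_K$ in either direction, but the exponential law and the power $1/N$ persist.

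The proof has definite limits. It concerns an interaction on the hybridizing site, as does Eq. (1.2), and not a Hubbard lattice in finite dimensions. We have not estimated $U_0$, $\lambda_0$, or the bounded prefactor, and we make no statement about $T\ll T_K$. We expect Eqs. (1.5) and (1.6) to hold whenever such a host is a local Fermi liquid with $\kappa>0$, including large $U$ at half filling, but we have not proved this.
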